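# Isolated Leptons from Bottom Decay Beyond the $p_T$ Cutoff: a Sharp Bound and the Exact Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract**

Isolated leptons from $B$ decay have an approximate $p_T$ cutoff set by the charm mass, which simulation placed at 80 GeV for $E_T^{AC}<10$ GeV. We replace this cutoff by an analytic description of the rate on both sides of it. We first obtain the best possible upper bound on the isolation probability for a given visible mass, valid for any production mechanism and decay chain. The known cutoff is the point where this bound vanishes. We then derive the isolated lepton spectrum in the collinear limit, to all orders in QCD, from three observables measurable at $B$ factories. Each charmed channel ends with the fourth power of the distance to its cutoff. Charmless decays continue beyond it with a tail which we bound from both sides. Without jet fragments in the cone, the isolated fraction in this tail falls only as $1/p_T$. For a $p_T^{-5}$ parent spectrum, measured branching fractions put it above $8\times10^{-4}$ at 80 GeV. The effective cutoff therefore grows as a power of the luminosity.

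## I. Introduction

Lepton isolation has been used against heavy flavour backgrounds since the early top quark searches [1]. One requires the transverse energy accompanying the lepton in a cone of radius $R\simeq0.4$ to satisfy

$$E_T^{AC}<E_0 . \tag{1}$$

Roy [2] observed that this cut becomes stronger as the lepton $p_T$ increases. Mondal and Roy [3] derived the limit

$$p_T^\ell\lesssim p_c=E_0\,\frac{M^2-m^2}{m^2} \tag{2}$$

for a $B$ meson of mass $M$ decaying into a charmed hadron of mass $m$. For $E_0=10$ GeV it is 60–70 GeV. They simulated the effects of semileptonic charm decay, jet fragments and resolution, and found an effective cutoff of 80 GeV, even with no fragments in the cone. Their derivation covers charmed decays only, and their simulations had almost no isolated events beyond that point.

The closest later analytic work is that of Zeppenfeld [4], who obtained the distribution of the collinear momentum fractions in the spectator quark model. He noted that the model does not describe the energy seen in the cone in the region that gives isolated leptons. Sullivan and Berger [5] studied the isolated rate by simulation and compared it with Tevatron data. Shrinking cones [6] and multivariate taggers [7] have since improved the rejection, and the remaining background is usually estimated from control samples [8]. It is thus known in practice that some background survives. We know of no analytic law or model independent bound for its size beyond (2).

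The present work supplies both. In section II we strengthen (2) to a sharp probability bound and derive the exact spectrum for real hadronic final states. In section III we find how the charmed background ends, including the spill over from charm decay. In section IV we bound the charmless tail, evaluate the lower bound from data, and draw the consequences for lepton searches. Section V is a summary.

We consider spin zero parents, work to lowest order in the weak interaction, and neglect lepton masses and QED radiation. Numerical examples use $M=5.28$ GeV and $E_0=10$ GeV.

## II. Correlation Between Lepton $p_T$ and Isolation

Boost along the beam so that the $B$ has zero rapidity, and let $\mathbf e$ be its direction of flight. In the $B$ rest frame put $n=(1,-\mathbf e)$. Let $\ell$ be the lepton momentum, and $k$ the total momentum of the other visible decay products. With

$$x=n\cdot\ell/M,\qquad y=n\cdot k/M ,$$

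the lepton transverse momentum $p$ and the accompanying energy are, in the collinear limit,

$$p=x\,p_B,\qquad E_T^{AC}=(y+\phi)\,p_B . \tag{3}$$

Here $p_B$ is the transverse momentum of the $B$, and $\phi\,p_B\ge0$ is the energy of the jet fragments in the cone. Since the $B$ has no spin, $\mathbf e$ is isotropic relative to the decay, whatever the production mechanism.

The error in (3) is easily bounded. Define $p_B$ as half the large light-cone component of the $B$ momentum, and $E_T^{AC}$ as a scalar sum of $p_T$. The $p_T$ of each particle differs from half its large component by at most half its small one. The small components add up to $M^2/2p_B$. Hence (3) is accurate to $M^2/4p_B\simeq0.1$ GeV if the cone contains the decay products.

A particle of momentum $k_i$ outside the cone has $k_i\cdot\ell\ge p\,k_{iT}(1-\cos R)$, while $2\sum_i k_i\cdot\ell\le M^2$. So at most $M^2/[2p(1-\cos R)]$ can escape, which is 2.2 GeV at $p=80$ GeV. Such leakage only increases the isolated rate. Our lower bounds are unaffected by it, and our upper bounds hold for a finite cone once $E_0$ is raised by this amount. We use (3) from now on.

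### A sharp bound

Consider any decay chain with visible mass $m=\sqrt{k^2}>0$, and any number of neutrinos. Write

$$\rho=m^2/M^2,\qquad \epsilon=E_0/p_0,\qquad \bar\epsilon=\epsilon/(1+\epsilon).$$

We shall show that, for any production spectrum and any $\phi\ge0$,

$$\text{Prob}\,(p>p_0,\ E_T^{AC}<E_0)\ \le\ \frac{T}{1+T},\qquad
T=(1+\epsilon)\times\begin{cases}0,&\bar\epsilon\le\rho,\\ \bar\epsilon-\rho,&\rho\le\bar\epsilon\le2\rho,\\ \bar\epsilon^{\,2}/4\rho,&\bar\epsilon\ge2\rho .\end{cases} \tag{4}$$

The first line is exactly the cutoff (2).

Fix the decay configuration in the rest frame. An accepted event has $y<\epsilon x$, that is $n\cdot V<0$ for $V=k-\epsilon\ell$. By isotropy, $n\cdot V$ is uniformly distributed between $V_-$ and $V_+$, where $V_\pm=V^0\pm|\mathbf V|$. Nothing is accepted unless $V_-<0$, which we now assume.

Take light-cone components of all vectors along $\mathbf V$. The transverse components satisfy $k_\perp=\epsilon\ell_\perp$, so that $k_+k_-=m^2+\epsilon^2\ell_+\ell_-$. Therefore

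$$V_+=\frac{m^2}{k_-}+\frac{\epsilon\ell_+}{k_-}\,(\epsilon\ell_--k_-)\ \ge\ \frac{m^2}{k_-}. \tag{5}$$

Put $r=k_-/M$. Momentum conservation gives $\ell_-\le M(1-r)$ and $k_+\le M$, and the latter implies $r\ge\rho$. The odds in favour of $n\cdot V<0$ thus obey

$$\frac{-V_-}{V_+}\le\frac{k_-(\epsilon\ell_--k_-)}{m^2}\le\frac{(1+\epsilon)\,r\,(\bar\epsilon-r)}{\rho}. \tag{6}$$

The maximum over $r\ge\rho$ lies at $r=\max(\rho,\bar\epsilon/2)$ and equals $T$. This proves (4).

To see that (4) cannot be improved, take this value of $r$ and the collinear three-body configuration

$$(k_-,k_+)=M(r,\rho/r),\quad(\ell_-,\ell_+)=M(1-r,0),\quad(\nu_-,\nu_+)=M(0,1-\rho/r).$$

It gives equality in (5) and (6). So (4) is always attained for the relative cut $y<\epsilon x$.

In this configuration $x=(1-r)u$ and $y=ru+(\rho/r)(1-u)$, with $u$ uniform on $[0,1]$. If $r<\sqrt\rho$, both absolute cuts are lower limits on $u$, and a suitable single value of $p_B$ makes them coincide. The bound is then attained for the absolute cuts too. At 80 GeV this covers all $m>0.3$ GeV.

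Since $T$ decreases with $m$, a lower limit on the visible mass is sufficient. For example, at most 9% of the decays with $m>1$ GeV can give an isolated lepton above 80 GeV, and at most 2.4% above 160 GeV. For a distribution of visible masses one averages (4). In particular, the probability never exceeds $\tfrac14\epsilon^2M^2\langle m^{-2}\rangle$.

### The exact spectrum

We now use the structure of the weak current. Consider $B\to X\ell\nu$, where $X$ is any visible hadronic system of mass $m$, and let $q=\ell+\nu$. In the $B$ rest frame define

$$a,\,b=(k^0\mp|\mathbf k|)/M,\qquad ab=\rho,\qquad q^2=M^2(1-a)(1-b). \tag{7}$$

With $u=(1+\hat{\mathbf q}\cdot\mathbf e)/2$ one has $y=ua+(1-u)b$. So at fixed $q^2$ the fraction $y$ is uniform on $[a,b]$.

The lepton pair has spin one. Let $\theta$ be the lepton angle in the rest frame of $q$, measured from the direction of flight of $q$, and put $c=(1+\cos\theta)/2$. After summing over the internal variables of $X$, the azimuth is uniform. The density of $c$ is a mixture of the three helicity distributions [9]

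$$h_+=3c^2,\qquad h_0=6c(1-c),\qquad h_-=3(1-c)^2 .$$

Call their weights $F_+,F_L,F_-$, and let $A=\tfrac34(F_+-F_-)$ be the forward-backward asymmetry. In Legendre polynomials the mixture is

$$1+2A\,P_1(\cos\theta)+\tfrac12(1-3F_L)\,P_2(\cos\theta).$$

What we need is the distribution of $\xi=n\cdot\ell/n\cdot q=x/(1-y)$. This is the same variable as $c$, but referred to the axis defined by $n$ in the $q$ frame. Let $\omega$ be the angle between the two axes. A similar rotation is used for $\tau$ decays in [10].

A lepton emitted at $\theta=0$ has $n\cdot\ell=M(1-a)u$, and it must have $\xi=\cos^2(\omega/2)$. Substituting $u=(b-y)/(b-a)$ gives

$$\sin^2\frac\omega2=\frac{(1-b)(y-a)}{(b-a)(1-y)} . \tag{8}$$

Averaging over the azimuth about the new axis with the addition theorem, we obtain the density of $\xi$,

$$h(\xi)=1+2A\,\zeta\cos\omega+\tfrac12(1-3F_L)\,P_2(\cos\omega)\,P_2(\zeta),\qquad\zeta=2\xi-1 . \tag{9}$$

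Being an average of a function between 0 and 3, it satisfies $0\le h\le3$.

Equations (7)–(9) give the joint distribution of $x$ and $y$ to all orders in QCD. The only inputs are $d\mathcal B/dq^2$, $A$ and $F_L$ for each hadronic mass, where $\mathcal B$ is the branching fraction into one lepton flavour.

From here on we take $\phi$ to be independent of the decay and of $p_B$. This includes both extremes considered in [3], with none or all of the fragments in the cone. If $\sigma_B$ is the $p_T$ spectrum of the $B$ mesons, the isolated lepton spectrum is

$$\sigma_{\rm iso}(p)=\big\langle x^{-1}\sigma_B(p/x)\,\Theta(\epsilon x-y-\phi)\big\rangle,\qquad\epsilon=E_0/p . \tag{10}$$

For $\sigma_B\propto p^{-N-1}$ this becomes $\sigma_{\rm iso}(p)=\sigma_B(p)\,W(\epsilon)$, with

$$W=\sum_X\int dq^2\,\frac{d\mathcal B}{dq^2}\,\langle w\rangle_\phi,\qquad
w=\frac1{b-a}\int_a^b dy\,(1-y)^N\int_t^1d\xi\,\xi^Nh(\xi),\qquad t=\frac{y+\phi}{\epsilon(1-y)} . \tag{11}$$

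The inner integral is zero for $t\ge1$. If the true spectrum above $p$ is flatter than this power, $\sigma_BW$ is a lower bound on (10). If it is steeper, $\sigma_BW$ is an upper bound. Resolution and pile-up amount to an average over $E_0$.

## III. $B$ Background from Charmed Decays (the Edge and the Spill Over)

Take a narrow charmed hadron which decays visibly, and first set $\phi=0$. Put

$$\delta=p_c/p-1,\qquad a=\rho(1+\alpha),\qquad y=\rho(1+\eta).$$

For small $\delta>0$, the region of integration in (11) is $0<\alpha<\eta<(1-\rho)\delta$ to leading order. In this region

$$q^2\simeq M^2(1-\rho)\alpha,\qquad 1-t\simeq\delta-\frac{\eta}{1-\rho},\qquad\sin^2\frac\omega2=O(\delta^2). \tag{12}$$

The form factors are regular at $q^2=0$, and the transverse rates carry a factor $q^2$ [9]. We can therefore define two constants by

$$F_L\frac{d\mathcal B}{dq^2}\to\beta_0,\qquad F_+\frac{d\mathcal B}{dq^2}\to\beta_+\frac{q^2}{M^2}\qquad(q^2\to0).$$

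The $\xi$ integrals of $h_0$ and $h_+$ give $3(1-t)^2$ and $3(1-t)$ to leading order. The contribution of $h_-$ and the effect of the rotation $\omega$ are of higher order. Eq. (7) gives $dq^2/(b-a)=M^2da/a$, so that

$$W\simeq3m^2(1-\rho)^N\int_0^{(1-\rho)\delta}\!d\eta\int_0^\eta d\alpha\,\Big[\beta_0(1-t)^2+\beta_+(1-\rho)\,\alpha\,(1-t)\Big].$$

Doing the integrals,

$$W=\frac{m^2}{8}\,(1-\rho)^{N+2}\Big[2\beta_0+(1-\rho)^2\beta_+\Big]\,\delta^4\,\big[1+O(\delta)\big]. \tag{13}$$

Thus the spectrum ends with the fourth power of the distance to the cutoff, and the coefficient is fixed by the form factors at $q^2=0$.

As a check, the spectator model has $M^2\beta_0=2\mathcal B(1-\rho)^3/f$ and $M^2\beta_+=4\mathcal B(1-\rho)/f$, where $f$ is its phase space factor. Then (13) gives $W=\mathcal B\rho(1-\rho)^{N+5}\delta^4/f$. Near the edge, the distribution of [4] reduces to $6(1-\rho)\,\eta\,(2x_\nu+\eta)/f$, with $x_\nu=1-x-y$. Integrating it over $0<x_\nu<(1-\rho)\delta-\eta$, with $dy=\rho\,d\eta$ and weight $(1-\rho)^N\mathcal B$, gives the same result.

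For $B\to D\ell\nu$ one has $\beta_+=0$ and

$$\beta_0=\frac{\tau_BG_F^2\,|V_{cb}f_+(0)|^2M^3(1-\rho)^3}{192\pi^3}\simeq3.9\times10^{-3}\ \text{GeV}^{-2},$$

for $|V_{cb}|f_+(0)\simeq0.027$ and $\tau_B\simeq1.58$ ps. With $N=4$ this gives $W\simeq1.5\times10^{-3}\,\delta^4$. At 60 GeV, where $D^*$ and $D\pi$ are already excluded by (2), the leading term is $1.3\times10^{-6}$.

Jet fragments replace $\delta$ by $\delta-\phi/\rho$ in (12). If $\text{Prob}(\phi<s)\simeq\kappa s^\gamma$ at small $s$, then in (13)

$$\delta^4\ \to\ \kappa\rho^\gamma\,\frac{24\,\Gamma(\gamma+1)}{\Gamma(\gamma+5)}\,\delta^{4+\gamma}. \tag{14}$$

The Peterson function [11], with all fragments in the cone, has $\gamma=3$ and gives a seventh power.

Next let the $D$ decay semileptonically, leaving a fraction $v$ of its momentum visible. Because the $D$ has no spin, $v$ is independent of $x$ and $y$. For $\phi=0$ the spill over from $B\to D\ell\nu$ is therefore exactly

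$$W_{\rm spill}(\epsilon)=\mathcal B(D\to\ell\nu X)\,\big\langle W_D(\epsilon/v)\big\rangle_v , \tag{15}$$

where $W_D$ is given by (11). The neutrino fraction $1-v$ follows from (7)–(9), applied to the $D$ with $\ell$ and $\nu$ exchanged. For an excited charmed state the visible fraction is at least $vy$, so the same formula is an upper bound.

For $D\to K\ell\nu$ the smallest value of $v$ is $v_0=m_K^2/m_D^2$. The power counting used for (13) gives $\text{Prob}(v<v_0+\Delta)\propto\Delta^4$. Folding this with (13), we find that the spill over ends with an eighth power at

$$p=E_0\,\frac{M^2-m_D^2}{m_K^2}\simeq1\ \text{TeV}. \tag{16}$$

The spectrum has no kinematic endpoint at 80 GeV.

## IV. $B$ Background from Charmless Decays (the Tail)

For a light hadron, $a$ is small over most of the $q^2$ range and the behaviour is different. Assume

$$N\ge2,\qquad A\ge0,\qquad b\ge\frac{2\epsilon}{1+2\epsilon}.$$

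We shall show that, whatever the form factors,

$$\frac{6\,(\epsilon_*-a-\phi)_+}{(N+2)(N+3)}\ \le\ (b-a)\,w\ \le\ \frac{3\,(\epsilon-a-\phi)_+}{N+1}, \tag{17}$$

where $(s)_+=\max(s,0)$ and

$$\epsilon_*=\epsilon\,\frac{N+2}{N+4}\left[1+\frac{(N+3)\,\epsilon}{2(N+5)}\right]^{-N-2}.$$

The upper bound needs none of the three assumptions. It follows from $h\le3$, since the integrand of (11) vanishes for $y+\phi\ge\epsilon$.

For the lower bound we first show that a purely longitudinal current is the least favourable case. Since $h_0=1-P_2(\zeta)$, eq. (9) gives

$$h-h_0=2A\,\zeta\cos\omega+\Big[1+\tfrac12(1-3F_L)P_2(\cos\omega)\Big]P_2(\zeta). \tag{18}$$

The square bracket is non-negative, because $0\le F_L\le1$ and $-\tfrac12\le P_2\le1$. In the accepted region $y/(1-y)<\epsilon$, so (8) gives $\sin^2(\omega/2)\le\epsilon(1-b)/b\le\tfrac12$. Hence $\cos\omega\ge0$.

It remains to check that, for all $t$ in $[0,1]$,

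$$\int_t^1\xi^N\zeta\,d\xi\ge0,\qquad\int_t^1\xi^NP_2(\zeta)\,d\xi\ge0 . \tag{19}$$

The first integral is smallest at $t=0$ or $t=1$, and is non-negative at both. The second is smallest at $t=1$, where it vanishes, or at the first zero $t_0<\tfrac14$ of $P_2(2t-1)$. At $t_0$ it is at least

$$\frac1{N+1}\left[\frac{N(N-1)}{(N+2)(N+3)}-4^{-N-1}\right],$$

which is positive for $N\ge2$. So replacing $h$ by $h_0$ can only lower $w$.

Now define

$$H(t)=\int_t^1\xi^Nh_0\,d\xi,\qquad G(y)=(1-y)^N\,H\!\left(\frac{y}{\epsilon(1-y)}\right),$$

with $G=0$ for $y\ge\bar\epsilon$. The $y$ integrand of (11) is at least $G(y+\phi)$. Also $\bar\epsilon\le b$ and $G\le H(0)=6/[(N+2)(N+3)]$. Therefore

$$(b-a)\,w\ge\int_0^{\bar\epsilon}G\,dy-(a+\phi)H(0)=\epsilon\int_0^1\frac{H(t)\,dt}{(1+\epsilon t)^{N+2}}-(a+\phi)H(0).$$

The weight $H(t)$ has total mass $6/[(N+3)(N+4)]$ and mean $(N+3)/[2(N+5)]$. Jensen's inequality for the convex function $(1+\epsilon t)^{-N-2}$ now gives the lower bound in (17).

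For a pseudoscalar, $A=0$ and $F_L=1$ identically, and with $\phi=0$ the lower bound becomes exact for $a\ll\epsilon\ll b$. For a vector meson, $A\ge0$ says that the form factors $V$ and $A_1$ have the same sign, as they do in QCD sum rules [12].

The two sides of (17) have the same scaling, and the factor $1/(b-a)$ is integrable since $d\mathcal B/dq^2\propto|\mathbf k|$. For pions with $q^2<16$ GeV$^2$ one has $a<0.0017$. When $\epsilon$ is well above this value, the charmless background is therefore bounded above and below by constant multiples of

$$\frac{E_0}{p}\quad(\text{no fragments}),\qquad\left(\frac{E_0}{p}\right)^{1+\gamma}\quad(\text{with fragments}). \tag{20}$$

The second form requires $\epsilon$ to lie in the range where $\text{Prob}(\phi<s)\simeq\kappa s^\gamma$. The pion channel ends only at $p\simeq14$ TeV. The rare chain $B\to\tau\nu$, $\tau\to\ell\nu\bar\nu$ has $k=0$ and does not end at all.

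### Numerical bounds

We take $N=4$, and equal numbers of charged and neutral $B$ mesons. By (7), $b-a\le1-q^2/M^2$, and $a$ increases with $q^2$. So (17) gives, for any binning in $q^2$,

$$W\ge\frac17\sum_{\rm bins}g\,\Delta\mathcal B\,\big\langle(\epsilon_*-a_{\max}-\phi)_+\big\rangle_\phi,\qquad g=\frac1{1-q^2_{\min}/M^2},\qquad\epsilon_*=\frac{3\epsilon/4}{(1+7\epsilon/18)^6}. \tag{21}$$

No assumption is made about the shape of the spectrum inside a bin.

Table 1 lists the inputs. The averaged $B^0\to\pi^-\ell^+\nu$ spectrum [13] is nearly flat below 16 GeV$^2$, and we use the conservative value $2.5\times10^{-5}$ for each bin. For the vector modes we use the averaged spectra of [14], normalised to the totals quoted there: $1.35\times10^{-4}$ for $B^+\to\rho^0\ell^+\nu$ and $1.14\times10^{-4}$ for $B^+\to\omega\ell^+\nu$. We omit the $\omega$ above 12 GeV$^2$, and treat both mesons as narrow with $m\le0.783$ GeV.

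Isospin and $\tau_{B^0}/\tau_{B^+}=0.93$ give averaging factors of 0.77, 1.43 and 0.5 for these three modes. All bins have $b>0.39$, so (17) applies for $\epsilon\le1/6$.

*Table 1. Inputs to (21), averaged over $B^+$ and $B^0$.*

| $q^2$ (GeV$^2$) | 0–4 | 4–8 | 8–12 | 12–16 |
|---|---|---|---|---|
| $g$ | 1 | 1.167 | 1.402 | 1.755 |
| $10^5\,\Delta\mathcal B$, $\pi$ | 1.9 | 1.9 | 1.9 | 1.9 |
| $a_{\max}$, $\pi$ | 0.0017 | 0.0017 | 0.0017 | 0.0017 |
| $10^5\,\Delta\mathcal B$, $\rho+\omega$ | 3.3 | 5.1 | 5.6 | 4.7 |
| $a_{\max}$, $\rho+\omega$ | 0.026 | 0.032 | 0.040 | 0.057 |

It is convenient to divide by the lepton spectrum from $B\to X_c\ell\nu$ before isolation. By isotropy, this spectrum is $\sigma_BZ$ with $Z=\mathcal B\,\langle(2E_\ell/M)^4\rangle/5$, where $E_\ell$ is the rest frame energy. For $E_\ell>0.4$ GeV, Belle [15] finds $\mathcal B=0.1044$ and a mean energy of 1.394 GeV. The next three central moments are $0.169$, $-0.021$ and $0.064$ in GeV units. Softer leptons are negligible in this average, so $\langle E_\ell^4\rangle=5.69$ GeV$^4$ and $Z=2.45\times10^{-3}$.

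Table 2 shows the resulting lower bounds on $W$ and on the isolated fraction $f_{\rm iso}=W/Z$. They use central values. The experimental errors of the bins, up to about 30% for the vector modes, have not been propagated.

*Table 2. Lower bounds with no fragments in the cone.*

| $p$ (GeV) | 60 | 80 | 120 | 160 | 320 |
|---|---|---|---|---|---|
| $\epsilon_*$ | 0.0858 | 0.0705 | 0.0516 | 0.0406 | 0.0218 |
| $10^7\,W$, $\pi$ | 12.1 | 9.9 | 7.2 | 5.6 | 2.9 |
| $10^7\,W$, $\rho+\omega$ | 15.9 | 10.3 | 4.1 | 1.4 | 0 |
| $10^4\,f_{\rm iso}$ | 11 | 8.2 | 4.6 | 2.8 | 1.1 |

Already at 60 GeV the bound is twice the leading term (13) for visibly decaying charm. At 80 GeV, isolation cannot reduce the background by more than a factor of about 1200, and at 160 GeV by more than about 3600. The other charmless modes and the spill over (15), which we have not evaluated numerically, can only add to the rate.

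The tail also survives in the opposite extreme of [3], where all the fragments lie in the cone. There $\phi=(1-z)/z$, with $z$ the fraction of the $b$ quark momentum carried by the $B$. At fixed $p_B$, the Peterson function with parameter $\epsilon_P=0.006$ is weighted by $z^N$. The density of $\phi$ is then proportional to

$$\frac{\phi^2}{(1+\phi)^{N+1}\,[\phi^2+\epsilon_P(1+\phi)]^2}.$$

Its ratio to $\phi^2/(\phi^2+\epsilon_P)^2$ has logarithmic derivative at most $(1-N)/(1+\phi)<0$. Using the latter density therefore underestimates the average of any decreasing function of $\phi$. Integrating,

$$\big\langle(\Phi-\phi)_+\big\rangle\ge\frac{2\sqrt{\epsilon_P}}{\pi}\Big[s\arctan s-\ln(1+s^2)\Big],\qquad s=\Phi/\sqrt{\epsilon_P}. \tag{22}$$

For pions at 80 GeV, $\Phi=0.0688$ and the right side is $3.1\times10^{-3}$. Pions alone then give $f_{\rm iso}\ge1.8\times10^{-5}$.

### Consequences for the search channels

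In the single lepton channel, and in the like sign dilepton channel from $t\bar t$, one lepton comes from a $B$ and (10) applies once. When both leptons come from $B$ mesons, the two decays are independent at fixed parent momenta. The acceptances, and the bounds (4), then multiply.

With one such lepton, in the region where the tail (20) dominates, the number of background events above $p_0$ at integrated luminosity $\mathcal L$ scales as $\mathcal L\,p_0^{-(N+1+\gamma)}$. Here $\gamma=0$ means no fragments. The cut needed to leave one event therefore scales as

$$p_{\rm eff}\propto\mathcal L^{1/(N+1+\gamma)} . \tag{23}$$

For $N=4$, going from 10 to 3000 fb$^{-1}$ raises it by a factor of 3.1 without fragments, and by 2.0 for $\gamma=3$. This does not contradict the small like sign event count found in [3] at 10 fb$^{-1}$. It shows that the value of 80 GeV belongs to that sample size and is not a property of $B$ decay.

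## V. Summary

We have determined analytically how the isolated lepton background from $B$ meson decay behaves at and beyond its $p_T$ cutoff. The results are as follows.

1. The probability of an isolated lepton above a given $p_T$ obeys (4), for any production spectrum, fragmentation and decay chain. The bound is the best possible for a given visible mass, and it contains the cutoff of [2,3] as the case where it vanishes.

2. In the collinear limit the isolated spectrum is given by (9)–(11), to all orders in QCD, in terms of $d\mathcal B/dq^2$, $A$ and $F_L$. This extends the spectator model result of [4] to real hadrons.

3. Each narrow charmed channel ends as $(p_c-p)^4$, with the coefficient (13). Fragments raise the power to $4+\gamma$. The spill over from $D\to K\ell\nu$ ends with an eighth power, near 1 TeV.

4. Charmless decays give a power tail, bounded from both sides by (17). For a $p_T^{-5}$ spectrum and no fragments, measured branching fractions imply an isolated fraction of at least $8\times10^{-4}$ at 80 GeV and $10^{-4}$ at 320 GeV. With all Peterson fragments in the cone, it is still at least $1.8\times10^{-5}$ at 80 GeV.

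5. The effective cutoff grows with luminosity according to (23). Its absolute value in a given search also needs the $B$ spectrum and the detector response, which we have not computed.
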